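# A short proof of thin-shell concentration for convex measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fradelizi, Guédon and Pajor comparing the moments of the Euclidean norm of a $(-1/r)$-concave random vector. We write the vector as $Y/T$, where $Y$ is log-concave and the scalar $T$ is at least as concentrated as a Gamma variable. Concentration of $|Y|$ is then proved by adding one Gaussian vector and applying the Cauchy–Schwarz inequality. Only textbook facts about log-concavity are used. The proof gives a stronger estimate, in a wider range of exponents.

## 1. Introduction

Let $r>2$. A random vector $X\in\mathbb R^n$ is *$(-1/r)$-concave* if its law $\mu$ satisfies
$$\mu((1-\lambda)K+\lambda L)\ge\big((1-\lambda)\mu(K)^{-1/r}+\lambda\mu(L)^{-1/r}\big)^{-r}$$
for all $\lambda\in[0,1]$ and all compact sets $K,L$ of positive measure. Such a vector has a finite second moment. It is *full-dimensional* if it is not supported in an affine hyperplane.

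Write $|\cdot|$ for the Euclidean norm, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, $\|X\|_0=\exp\mathbb E\log|X|$, and
$$\alpha_p(X)=\left|\frac{\|X\|_p}{\|X\|_2}-1\right|.$$
The letters $c,C$ denote positive universal constants, which may change from line to line. For an affine map $A$, $\|A\|$ is the operator norm of its linear part.

**Theorem 1** (Fradelizi–Guédon–Pajor [FGP]). *Let $r>2$ and let $X\in\mathbb R^n$ be full-dimensional and $(-1/r)$-concave. Let $A$ be an affine map such that $AX$ is isotropic, and put $n_A=n/(\|A\|\,\|A^{-1}\|)^2$. Then for $|p|\le c\min(r,n_A^{1/3})$,*
$$\alpha_p(X)\le \frac{C|p-2|}{r}+\left(\frac{C|p-2|}{n_A^{1/3}}\right)^{3/5}.$$
*In particular, if $X$ is isotropic, this holds with $n_A=n$.*

### Previous work

Theorem 1 is the best general estimate for this class that I have found in the literature, and I know of no proof other than the original one. The paper [FGP] also shows that the term $|p-2|/r$ is sharp, and it improves the second term when $r>n+\sqrt n$.

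The original proof adapts the random projection method of Klartag [K], Fleury [F] and Guédon–Milman [GM]. It uses the log-Sobolev inequality on $SO(n)$ and a log-Lipschitz estimate imported from [GM]. It also needs the convexity of Ball's bodies for convex measures, and a comparison of these bodies with one-sided centroid bodies through the inequalities of Berwald and Grünbaum.

Much more is now known for log-concave vectors. Using Eldan's stochastic localization [E], Lee and Vempala [LeV] proved a concentration inequality that contains Paouris' inequality [Pa]. Klartag and Lehec [KL2] proved the thin-shell conjecture, and Chen and Klartag [CK] found the sharp constant using the Monge–Ampère equation. Proofs of the Kannan–Lovász–Simonovits (KLS) conjecture appeared in [BKL, SZ, BK]. These theorems do not cover heavy tails, and we use none of them.

### What is new

We give an elementary proof of the following strengthening of Theorem 1.

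**Theorem 2.** *Let $r>2$ and let $X\in\mathbb R^n$ be full-dimensional and $(-1/r)$-concave, not necessarily centered. Let $\Sigma$ be its covariance matrix and put $N=\operatorname{tr}\Sigma/\|\Sigma\|$. Then*
$$\alpha_p(X)\le C|p-2|\left(\frac1r+\frac1{\sqrt N}\right)\qquad\text{for }\ |p|\le c\min\left(r,\frac{\sqrt N}{\log(eN)}\right).$$

For isotropic $X$ and fixed $p$, this improves the dimensional term from $n^{-1/5}$ to $n^{-1/2}$.

*Theorem 2 implies Theorem 1.* The eigenvalues of $\Sigma$ lie between $\|A\|^{-2}$ and $\|A^{-1}\|^2$, so $N\ge\max(1,n_A)$. Since $\sqrt N/\log(eN)\ge cN^{1/3}$, Theorem 2 covers the range of Theorem 1. In that range $x=|p-2|/N^{1/3}$ is at most $3$, so
$$|p-2|/\sqrt N\le x\le 2x^{3/5}\le 2\big(|p-2|/n_A^{1/3}\big)^{3/5}.\qquad\square$$

The proof of Theorem 2 has two main steps. Lemma 3 replaces all the analysis on $SO(n)$ and all the auxiliary convex bodies. Lemma 5 removes the heavy tails, so that no tool has to be extended to convex measures.

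Several devices are borrowed. Conditioning on a Gaussian observation is stochastic localization viewed at a single time, as in Klartag–Putterman [KP]. Identity (2) is the standard $\chi^2$ computation for Gaussian mixtures [IS]. A related transfer of concentration through a $\chi^2$ bound appears in [FI, §10.2]. Lemma 5 combines a variant of the usual cone construction (see [CK, §4]) with the sign-change criterion of Karlin and Novikoff [KN].

## 2. The classical facts we use

A random vector is *log-concave* if it has a log-concave density. Conditioning on a convex set preserves this property.

**(F1)** (Borell [B1, B2]; Prékopa [Pr].) A full-dimensional $(-1/r)$-concave vector in $\mathbb R^n$ has a density $V^{-(n+r)}$, where $V:\mathbb R^n\to(0,\infty]$ is convex. Marginals of log-concave functions are log-concave.

**(F2)** (Borell's lemma [B1].) A real log-concave variable $\xi$ satisfies $\|\xi\|_q\le Cq\|\xi\|_1$ for $q\ge1$. Hence there is a universal $C_0$ such that $\mathbb E\xi^2\le1$ implies $\mathbb Ee^{|\xi|/C_0}\le2$.

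**(F3)** (Gaussian concentration, a consequence of the Prékopa–Leindler inequality; see [BL].) Suppose the density of a probability measure $\nu$ is $e^{-|x|^2/(2s)}$ times a log-concave function. Then every $1$-Lipschitz $f$ satisfies
$$\int e^{\lambda f}\,d\nu\le\exp\Big(\lambda\int f\,d\nu+\frac{s\lambda^2}{2}\Big)\quad(\lambda\in\mathbb R),\qquad\text{and hence}\quad \operatorname{Var}_\nu f\le s.$$

**(F4)** (The elementary bound on the isotropic constant; see [LoV, §5].) A log-concave probability density on $\mathbb R^k$ with identity covariance is bounded by $(C\sqrt k)^k$.

## 3. Log-concave vectors

**Lemma 3.** *Let $Z$ be a bounded log-concave vector and $Z'$ an independent copy. Let $s>0$ and let $f$ be $1$-Lipschitz. Then there is $a\in\mathbb R$ such that*
$$\mathbb Ee^{\lambda(f(Z)-a)}\le\big(\mathbb Ee^{\langle Z,Z'\rangle/s}\big)^{1/2}\,e^{3s\lambda^2/2}\qquad\text{for all }\lambda\in\mathbb R.\tag{1}$$

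*Proof.* Let $\mu$ be the law of $Z$, and let $G$ be an independent centered Gaussian vector with covariance $sI$. The density of $Z+G$ with respect to the law of $G$ is
$$F(y)=\int e^{\langle x,y\rangle/s-|x|^2/(2s)}\,d\mu(x).$$
Since $\mathbb Ee^{\langle x+x',G\rangle/s}=e^{|x+x'|^2/(2s)}$, we have
$$\mathbb EF(G)^2=\mathbb Ee^{\langle Z,Z'\rangle/s}.\tag{2}$$

The conditional law of $Z$ given $Z+G=y$ is
$$d\mu_y(x)=F(y)^{-1}e^{\langle x,y\rangle/s-|x|^2/(2s)}\,d\mu(x),$$
and (F3) applies to it. Put $u(y)=\int f\,d\mu_y$. For a unit vector $\theta$, differentiation under the integral and the variance bound in (F3) give
$$|\partial_\theta u(y)|=\frac1s\,\big|\operatorname{Cov}_{\mu_y}(f,\langle\cdot,\theta\rangle)\big|\le1 .$$
So $u$ is $1$-Lipschitz. Set $a=\mathbb Eu(G)$. Apply (F3) to $\mu_y$, then Cauchy–Schwarz, then (F3) to the law of $G$:
$$\begin{aligned}
\mathbb Ee^{\lambda(f(Z)-a)}&\le e^{s\lambda^2/2}\,\mathbb Ee^{\lambda(u(Z+G)-a)}
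=e^{s\lambda^2/2}\,\mathbb E\big[F(G)e^{\lambda(u(G)-a)}\big]\\
&\le e^{s\lambda^2/2}\,\big(\mathbb EF(G)^2\big)^{1/2}\,e^{s\lambda^2}.
\end{aligned}$$
Together with (2), this is (1). $\square$

Part (a) of the next proposition is the Lee–Vempala inequality for the Euclidean norm. It follows from Lemma 3 by truncation. Part (b) is a crude bound, needed only for negative exponents. Part (c) combines the two in the form used later.

**Proposition 4.** *Let $Y$ be log-concave, with $\mathbb E\langle Y,\theta\rangle^2\le|\theta|^2$ for all $\theta$, and suppose $\rho:=\|Y\|_2\ge3$. Then:*

*(a) $\mathbb P\big(\big||Y|-\rho\big|\ge t\big)\le Ce^{-ct^2/(\rho+t)}$ for $t\ge0$.*

*(b) $\mathbb E|Y|^{-q}\le 2C^q$ for $0\le q\le\rho/2$.*

*(c) $\mathbb Ee^{q\left|\log(|Y|/\rho)\right|}\le Ce^{Cq^2/\rho}$ for $0\le q\le c\rho/\log\rho$.*

*Proof.* (a) Let $R\ge2\rho$. Let $Z$ be $Y$ conditioned on $\{|Y|\le R\}$, an event of probability at least $3/4$. Take $s=C_0R$. For $|z|\le R$, (F2) gives
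$$\mathbb Ee^{\langle Z,z\rangle/s}\le\tfrac43\,\mathbb Ee^{|\langle Y,z/R\rangle|/C_0}\le 4 .$$
Hence $\mathbb Ee^{\langle Z,Z'\rangle/s}\le4$. By Lemma 3 and Markov's inequality, there is $a$ such that
$$\mathbb P\big(\big||Z|-a\big|\ge t\big)\le4e^{-t^2/(6s)}\qquad(t\ge0).$$

Let $m\le2\rho$ be the median of $|Y|$. Both $\{|Z|\le m\}$ and $\{|Z|\ge m\}$ have probability at least $1/4$, so $|a-m|\le C\sqrt R$. Therefore
$$\mathbb P\big(\big||Y|-m\big|\ge t,\ |Y|\le R\big)\le Ce^{-ct^2/R}.$$
Choose $R=2\rho+2t$ and write $\omega(t)=t^2/(\rho+t)$. We get
$$\mathbb P\big(t\le\big||Y|-m\big|\le2t\big)\le Ce^{-c\,\omega(t)}.$$
Since $\omega(2t)\ge2\omega(t)$, summing over $t,2t,4t,\dots$ gives $\mathbb P(||Y|-m|\ge t)\le Ce^{-c\,\omega(t)}$ when $\omega(t)\ge1$. This bound is trivial when $\omega(t)<1$. Integrating it gives $|\rho-m|\le\big\||Y|-m\big\|_2\le C\sqrt\rho$. So we may replace $m$ by $\rho$ at the cost of changing the constants.

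(b) Choose orthonormal coordinates in which the covariance of $Y$ is diagonal. The variances $\operatorname{Var}Y_i$ are at most $1$, and their sum is $\rho^2-|\mathbb EY|^2\ge\rho^2-1$. Grouping indices greedily, we find disjoint sets $I_1,\dots,I_k$ with
$$\sigma_j^2:=\sum_{i\in I_j}\operatorname{Var}Y_i\in[1,2),\qquad k\ge\rho^2/2-1\ge\rho .$$
For each choice of signs $\varepsilon_i=\pm1$, the vector
$$Z_\varepsilon=\Big(\sigma_j^{-1}\sum_{i\in I_j}\varepsilon_iY_i\Big)_{j\le k}$$
is log-concave with identity covariance. The unit ball of $\mathbb R^k$ has volume at most $(C/\sqrt k)^k$, so (F4) gives $\mathbb P(|Z_\varepsilon|\le t)\le(Ct)^k$ for all $t>0$. Hence $\mathbb E|Z_\varepsilon|^{-q}\le2C^q$ for $0\le q\le k/2$.

The average of $|Z_\varepsilon|^2$ over all signs is at most $|Y|^2$. By Jensen's inequality, $|Y|^{-q}$ is therefore at most the average of $|Z_\varepsilon|^{-q}$. Taking expectations proves (b).

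(c) Put $D=\big||Y|-\rho\big|$. Integrating (a) gives $\mathbb Ee^{\lambda D}\le Ce^{C\rho\lambda^2}$ for $0\le\lambda\le c$. On the event $\{|Y|\ge\rho/2\}$ we have $|\log(|Y|/\rho)|\le2D/\rho$, so this event contributes at most $Ce^{Cq^2/\rho}$ to the expectation. By Cauchy–Schwarz, (a) and (b), its complement contributes at most
$$\rho^q\,\big(\mathbb E|Y|^{-2q}\big)^{1/2}\,\mathbb P(D\ge\rho/2)^{1/2}\le C(C\rho)^qe^{-c\rho}.$$
This is at most $C$ when $q$ is at most a small universal multiple of $\rho/\log\rho$. $\square$

## 4. Removing the heavy tails

**Lemma 5.** *Let $r\ge4$ and let $X\in\mathbb R^n$ be full-dimensional and $(-1/r)$-concave. There is a random variable $T>0$, defined jointly with $X$, such that $TX$ is log-concave and*
$$\mathbb Ee^{q|\log T|}\le Ce^{Cq^2/r}\qquad\text{for }0\le q\le r/4 .$$

*Proof.* Let $V^{-(n+r)}$ be the density of $X$, as in (F1). Give $(X,T)$ the joint density
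$$\Gamma(n+r)^{-1}\,t^{n+r-1}e^{-tV(x)},\qquad x\in\mathbb R^n,\ t>0,$$
whose first marginal is indeed $V^{-(n+r)}$. Then $(TX,T)$ has density proportional to
$$t^{r-1}e^{-tV(y/t)} .$$
The perspective $(y,t)\mapsto tV(y/t)$ of the convex function $V$ is convex. By Prékopa's theorem, $TX$ is log-concave, and the density of $T$ is $t^{r-1}$ times a log-concave function. In particular $\mathbb ET<\infty$. These properties survive multiplying $T$ by a constant, so we may assume $\mathbb ET=1$.

Let $S$ have the Gamma density proportional to $t^{r-1}e^{-rt}$, so that $\mathbb ES=1$. We claim that
$$\mathbb E\varphi(T)\le\mathbb E\varphi(S)\qquad\text{for every convex }\varphi:(0,\infty)\to[0,\infty).\tag{3}$$
The density $h$ of $T$ with respect to the law of $S$ is log-concave, and $\mathbb E[(h(S)-1)\ell(S)]=0$ for every affine $\ell$. If $h=1$ almost everywhere, (3) is clear. Otherwise $\{h>1\}$ is an interval with endpoints $a<b$. The choice $\ell(t)=t-a$ rules out $b=\infty$, and then $\ell(t)=b-t$ rules out $a=0$. Now let $\ell$ agree with $\varphi$ at $a$ and $b$. Then $(h-1)(\varphi-\ell)\le0$ everywhere, and integrating gives (3).

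For an integer $1\le j\le r/2$, apply (3) to $\varphi(t)=t^j+t^{-j}$:
$$\mathbb Ee^{j|\log T|}\le\mathbb ES^j+\mathbb ES^{-j}=\prod_{i=0}^{j-1}\Big(1+\frac ir\Big)+\prod_{i=1}^{j}\Big(1-\frac ir\Big)^{-1}\le2e^{2j^2/r}.$$
Taking $j=\lfloor q\rfloor+1$ finishes the proof. $\square$

## 5. Proof of Theorem 2

Put $\delta=1/r+1/\sqrt N$, and let $C_1$ be a large universal constant.

Suppose first that $\min(r,N)\le C_1$. If the constant $c$ in the theorem is small enough, then $|p|<1$, and so $\alpha_p(X)\le1\le C\delta|p-2|$. From now on we assume $r,N\ge C_1$.

**Step 1: normalization.** Apply Lemma 5 to $X_0=X-\mathbb EX$, so that $TX_0$ is log-concave. The lemma gives $\|T\|_2\le C$ and $\|1/T\|_4\le C$. For $\xi=\langle X_0,\theta\rangle$, Hölder's inequality and (F2), applied to $T\xi$, yield
$$\|T\xi\|_2\le C\|T\xi\|_1\le C\|\xi\|_2,\qquad \|\xi\|_2\le\|1/T\|_4\,\|T\xi\|_4\le C\|T\xi\|_2 .\tag{4}$$

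Neither $\alpha_p(X)$ nor $N$ changes if we scale or rotate $X$, keeping $T$ fixed. We may therefore assume that
$$\max_{|\theta|=1}\mathbb E\langle TX_0,\theta\rangle^2=1,\qquad \mathbb EX=(\beta,0,\dots,0).$$
By (4), $cN\le\mathbb E|TX_0|^2\le CN$. Write $TX_0=(\eta,Y)\in\mathbb R\times\mathbb R^{n-1}$ and $\rho=\|Y\|_2$. Since $\mathbb E\eta^2\le1$ and $N$ is large, we have $cN\le\rho^2\le CN$, and Proposition 4 applies to $Y$.

**Step 2: exponential moments of $\log|X|$.** We have $|X|=|(\beta+\eta/T,\ |Y|/T)|$. We compare this planar vector with $(\beta,\rho)$, one coordinate at a time.

Replacing $|Y|/T$ by $\rho$ changes the logarithm of the length by at most $|\log(|Y|/\rho)|+|\log T|$. Next, the lengths of $(\beta+\eta/T,\rho)$ and $(\beta,\rho)$ are both at least $\rho$, and they differ by at most $|\eta|/T$. Their logarithms thus differ by at most
$$\log\Big(1+\frac{|\eta|}{T\rho}\Big)\le|\log T|+\frac{|\eta|}{\rho}.$$
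Hence $W=\log\big(|X|/\sqrt{\beta^2+\rho^2}\big)$ satisfies
$$|W|\le\big|\log(|Y|/\rho)\big|+2|\log T|+|\eta|/\rho .$$
Apply Hölder's inequality, and bound the three factors by Proposition 4(c), Lemma 5 and (F2) respectively. This gives
$$\mathbb Ee^{q|W|}\le Ce^{C\delta q^2}\qquad\text{for }\ 0\le q\le q_0:=c\min\Big(r,\frac{\sqrt N}{\log(eN)}\Big).\tag{5}$$

**Step 3: comparison of moments.** Put $L=\delta^{-1/2}\le\min(\sqrt r,N^{1/4})$. The constants in (5) remain valid when $C_1$ is increased, so we may assume $4\le L\le q_0/2$. Define
$$\psi(p)=\log\mathbb Ee^{pW},\qquad \phi(p)=\frac{\psi(p)}p=\int_0^1\psi'(tp)\,dt .$$
Up to an additive constant, $\phi(p)$ equals $\log\|X\|_p$, including at $p=0$. In particular $\phi$ is nondecreasing. We show that
$$|\phi(p)-\phi(2)|\le C\delta|p-2|\qquad\text{for }|p|\le q_0.\tag{6}$$

If $|p|\le L$, we use $W^2\le\delta e^{L|W|}$, $\ 1/\mathbb Ee^{pW}\le\mathbb Ee^{-pW}$ and (5) to get
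$$0\le\psi''(p)\le\frac{\mathbb E[W^2e^{pW}]}{\mathbb Ee^{pW}}\le\delta\,\big(\mathbb Ee^{2L|W|}\big)^2\le C\delta .$$
So $0\le\phi'\le C\delta$ on $[-L,L]$, which gives (6) there.

If $L\le|p|\le q_0$, then monotonicity, (5) and $\delta p^2\ge1$ give
$$|\phi(p)-\phi(2)|\le\phi(|p|)-\phi(-|p|)=\frac{\psi(p)+\psi(-p)}{|p|}\le\frac{C+C\delta p^2}{|p|}\le C\delta|p| .$$
Here $|p|\le2|p-2|$ because $|p|\ge4$. This proves (6).

The right side of (6) is bounded by a universal constant for $|p|\le q_0$. Therefore
$$\alpha_p(X)=\big|e^{\phi(p)-\phi(2)}-1\big|\le C\delta|p-2| .$$
This proves Theorem 2, and with it Theorem 1. $\blacksquare$

**Remark** (not used above). Deeper log-concave results can be substituted into the same proof.

The slicing theorem [KL1] replaces $(C\sqrt k)^k$ by $C^k$ in (F4). The bound in Proposition 4(b) then becomes $2(C/\rho)^q$, and the logarithm disappears from the range in Theorem 2.

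The KLS inequality [BKL, SZ, BK] gives in addition $\mathbb Ee^{cD}\le C$, so the bound in Proposition 4(c) becomes a constant for $q\le c\rho$. Section 5, with $\delta$ a large universal multiple of $1/r+1/N$, then gives $\alpha_p(X)\le C|p-2|(1/r+1/N)$ for $|p|\le c\min(r,\sqrt N)$.
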